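# Instance-optimal error bounds for the randomized Nyström approximation with arbitrary Gaussian covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persson, Boullé and Kressner gave upper bounds for the error of the Nyström approximation of a trace-class operator built from ℓ correlated Gaussian test functions. We prove matching upper and lower bounds for every operator and every covariance. The expected error operator lies, in the Loewner order, between two explicit ridge residuals with effective dimensions ℓ+1 and ℓ−1. This holds with constant one, and neither shift can be reduced. We also determine the expected error in every unitarily invariant norm, up to universal constants and the same shifts, and prove moment and tail bounds. No target rank, oversampling, invertibility or stable-rank condition is needed for the expectation bounds.

## 1. Introduction

### 1.1 Setting

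Let $A\succeq0$ be trace class and $K\succeq 0$ bounded on a real separable Hilbert space. Put
$$C=A^{1/2}KA^{1/2}.$$
Let $c_1\ge c_2\ge\dots>0$ be the nonzero eigenvalues of $C$, with orthonormal eigenvectors $e_i$, and let $r=\operatorname{rank}C\in[1,\infty]$. Let $y_1,y_2,\dots$ be independent $N(0,C)$ vectors and $Q_\ell$ the orthogonal projection onto $\{y_1,\dots,y_\ell\}^\perp$. Define
$$\Delta_\ell=A^{1/2}Q_\ell A^{1/2}.$$
If $K$ is trace class and $\Omega$ has $\ell$ independent $N(0,K)$ columns, take the $y_j$ to be the columns of $A^{1/2}\Omega$. Then $\Delta_\ell$ is the Nyström error:
$$\Delta_\ell=A-A\Omega(\Omega^*A\Omega)^\dagger(A\Omega)^*.$$
The case $K=I$ is the isotropic method of [KPU]. If $A=B^*B$, the eigenvalues of $\Delta_\ell$ are the squared singular values of the randomized SVD error for $B$, so all results apply to that method too.

We write $\|\cdot\|$ for the operator norm and $\|X\|_{L^q}=(\mathbb E|X|^q)^{1/q}$. The symbols $\lesssim$ and $\asymp$ hide universal constants.

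### 1.2 Previous results

**General covariance.** Write $\ell=k+p$. Partition $K$ according to the $k$ leading eigenvectors of $A$, and let $\Sigma_2$ be the remaining block of $A$. Assume that $K_{11}$ is invertible, and put
$$T=\operatorname{tr}\big(\Sigma_2^{1/2}(K_{22}-K_{21}K_{11}^{-1}K_{12})\Sigma_2^{1/2}\big).$$
For $k\ge2$ and $p\ge4$, Persson, Boullé and Kressner [PBK] obtain
$$\mathbb E\operatorname{tr}\Delta_\ell\le \operatorname{tr}\Sigma_2+\|\Sigma_2^{1/2}K_{21}K_{11}^{-1}\|_{\rm HS}^2+\frac{\operatorname{tr}(K_{11}^{-1})}{p-1}\,T. \tag{1}$$
This is what their proof gives; their statement has $k\|K_{11}^{-1}\|$ in place of $\operatorname{tr}(K_{11}^{-1})$. Their main theorem also contains expectation bounds in the operator and Hilbert–Schmidt norms, and tail bounds in all three norms. Each of these right-hand sides is at least
$$\|\Sigma_2\|+\|K_{11}^{-1}\|\,T/\ell. \tag{2}$$
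Related matrix bounds appear in [DGSV]. Lynch-Davies and Webb [LW] extend the framework to bounded covariances and sub-Gaussian sketches.

**Isotropic sketches.** For $K=I$, (1) is the bound of Halko, Martinsson and Tropp [HMT], extended to operators in [KPU]. See [TW] for other Schatten norms. For $\ell\le r<\infty$, Epperly and Webber [EW] sharpened it to
$$\mathbb E\operatorname{tr}\Delta_\ell\le\frac{r-\ell}{r-k}\cdot\frac{\ell-1}{\ell-1-k}\sum_{i>k}c_i\qquad(k\le\ell-2), \tag{3}$$
and showed that this is optimal in the worst case over spectra. Also for $K=I$, $\|\Delta_\ell\|^{1/2}$ is the radius of a random section of an ellipsoid, for which upper and lower bounds are given in [HKNPU, GLTV].

**Expected projections.** Dereziński, Liang, Liao and Mahoney [DLLM] approximate $\mathbb EQ_\ell$ by the ridge operator $S_\ell$ defined below, for sub-Gaussian matrix sketches. Their relative error is $O(r_{\rm st}^{-1/2})$, provided that the stable rank $r_{\rm st}=\operatorname{tr}C/c_1$ exceeds $\ell$ by a constant factor. Dereziński and Rebrova [DR] prove related estimates for $I-\mathbb EQ_\ell$. For a fixed trace-class operator, the stable-rank condition fails for all large $\ell$. We take from these two papers the ridge surrogate and the idea of linking its parameter to $\mathbb E\operatorname{tr}(CQ_\ell)$.

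### 1.3 New results

For $0<\lambda<\infty$, put
$$S(\lambda)=\lambda(C+\lambda)^{-1},\qquad \rho_i(\lambda)=\frac{\lambda}{c_i+\lambda},\qquad d(\lambda)=\sum_i\frac{c_i}{c_i+\lambda}.$$
Let $S(\infty)=I$, and let $S(0)$ be the projection onto $\ker C$. With $S=S(\lambda)$, define
$$R(\lambda)=A^{1/2}SA^{1/2},\qquad V(\lambda)=A^{1/2}S(I-S)A^{1/2},\qquad \nu(\lambda)=\operatorname{tr}S(I-S).$$
For an invertible matrix $A$, this gives $R(\lambda)=(A^{-1}+K/\lambda)^{-1}$.

The function $d$ decreases from $r$ to $0$. For $0<s<r$, let $\lambda_s$ solve $d(\lambda_s)=s$. Put $\lambda_0=\infty$, and $\lambda_s=0$ for $s\ge r$. We write $S_s,R_s,V_s,\nu_s$ for the values at $\lambda_s$.

**Theorem 1.** *For every $A$, $K$ and $\ell\ge1$,*
$$S_{\ell+1}\preceq\mathbb EQ_\ell\preceq S_{\ell-1}.$$
*Consequently,*
$$R_{\ell+1}\preceq \mathbb E\Delta_\ell\preceq R_{\ell-1},\qquad \operatorname{tr}R_{\ell+1}\le\mathbb E\operatorname{tr}\Delta_\ell\le\operatorname{tr}R_{\ell-1}.$$
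*For each $\ell\ge3$, neither index in the Loewner inequalities can be replaced by a real number closer to $\ell$.*

Let $\mathcal N$ be a unitarily invariant norm, that is, a symmetric gauge function of the singular value sequence, normalized to equal $1$ at $(1,0,0,\dots)$. For an integer $n\ge1$, let $\varphi(n)$ be its value at the sequence with $n$ nonzero entries equal to $1/n$. For real $x\ge0$, put $\varphi(x)=\varphi(\max\{1,\lceil x\rceil\})$. For the trace, Hilbert–Schmidt and operator norms, $\varphi(n)$ equals $1$, $n^{-1/2}$ and $n^{-1}$ respectively. Define
$$\Psi(\lambda)=\mathcal N(R(\lambda))+\varphi(\nu(\lambda))\operatorname{tr}V(\lambda),\qquad\Psi_s=\Psi(\lambda_s).$$

**Theorem 2.** *There is a universal constant $L$ such that, for every $A$, $K$, $\mathcal N$ and $\ell\ge1$,*
$$\tfrac17\Psi_{\ell+1}\le\mathbb E\,\mathcal N(\Delta_\ell)\le L\,\Psi_{\ell-1}.$$
*For every integer $q\ge2$ with $9q\le\ell$ and every $\theta\ge1$,*
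$$\|\mathcal N(\Delta_\ell)\|_{L^q}\le L\,\Psi_{\ell-9q},\qquad \mathbb P\{\mathcal N(\Delta_\ell)>\theta L\,\Psi_{\ell-9q}\}\le\theta^{-q}.$$

The next two results show that we improve (1), (3) and the Gaussian case of [DLLM].

**Corollary 3.**

*(a) Whenever $\ell=k+p$, $p\ge2$ and $K_{11}$ is invertible, $\operatorname{tr}R_{\ell-1}$ is at most the right-hand side of (1).*

*(b) If $\ell<r$ and $\varepsilon:=1/\max\{\nu_\ell,\ r_{\rm st}-\ell\}<1$, then*
$$(1-\varepsilon)S_\ell\preceq\mathbb EQ_\ell\preceq(1-\varepsilon)^{-1}S_\ell.$$

In the regime of [DLLM], part (b) gives relative error $O(r_{\rm st}^{-1})$.

**Theorem 4.** *Let $K=I$ and $2\le\ell<r$.*

*(a) We have $\ell\lambda_\ell\le\mathbb E\operatorname{tr}\Delta_\ell\le(\ell-1)\lambda_{\ell-1}$.*

*(b) Suppose that $r<\infty$. Let $0\le k<r$, and let $\bar c$ be the mean of $c_{k+1},\dots,c_r$. Then $\mathbb E\operatorname{tr}\Delta_\ell\le(\ell-1)\lambda^*$, where $\lambda^*>0$ solves*
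$$\sum_{i\le k}\frac{c_i}{c_i+\lambda^*}+(r-k-1)\frac{\bar c}{\bar c+\lambda^*}=\ell-1.$$
*This bound is strictly smaller than (3) for every $1\le k\le\ell-2$.*

For example, if $K=I$ and $c_i=i^{-2}$, then $d(\lambda)\sim\frac\pi2\lambda^{-1/2}$ as $\lambda\to0$. Hence $\mathbb E\operatorname{tr}\Delta_\ell\sim\pi^2/(4\ell)$, whereas (1) with the best $k$ is asymptotic to $4/\ell$.

**An exponential improvement.** Let $A=\operatorname{diag}(2^{-i})_{i\ge1}$. Let $K$ be diagonal, with $i$th entry $2^{-i}$ for even $i$ and $8^{-i}$ for odd $i$. For every $k\geq1$ we have $T\ge4^{-k-2}$ and $\|K_{11}^{-1}\|\ge8^{k-1}$. By (2), every bound in the main theorem of [PBK] is at least
$$2^{-k-1}+2^{k-7}/\ell\ge 1/(8\sqrt\ell).$$
On the other hand, $d(2^{-x})=3x/8+O(1)$, so $\lambda_s\asymp2^{-8s/3}$ for $s\geq1$. The diagonal entries of $R(\lambda)$ are of order $\min\{2^{-i},\lambda2^i\}$ for even $i$ and $\min\{2^{-i},\lambda8^i\}$ for odd $i$. Thus $\|R_s\|\asymp\operatorname{tr}R_s\asymp\lambda_s^{1/4}$. Theorem 1 gives $\|R_{\ell+1}\|\le\mathbb E\,\mathcal N(\Delta_\ell)\le\operatorname{tr}R_{\ell-1}$, and so, in every norm,
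$$\mathbb E\,\mathcal N(\Delta_\ell)\asymp2^{-2\ell/3}.$$

**Scope.** The constants $L$ and $9$ are not optimized, and Theorem 2 need not be numerically smaller than earlier bounds on every instance. It does give $\Psi_{\ell-1}\le7\,\mathbb E\,\mathcal N(\Delta_{\ell-2})$ for $\ell\ge3$. So our upper bound is at most a universal multiple of *any* valid expectation bound for $\ell-2$ samples. In particular, for $p\ge6$ it is at most a universal multiple of the expectation bounds of [PBK].

## 2. Proof of Theorem 1

The proofs of Theorems 1 and 2 do not use the relation between $A$ and $C$, so we may vary $C$ with $A$ fixed.

### 2.1 Reduction to finite dimension, and duality

Suppose that $r=\infty$. Let $C^{(N)}=\sum_{i\le N}c_ie_ie_i^*$, and project each $y_j$ onto $\operatorname{span}(e_1,\dots,e_N)$. The vectors $y_1,\dots,y_\ell$ are almost surely linearly independent, so $Q_\ell^{(N)}\to Q_\ell$ in norm almost surely. Also $d^{(N)}\uparrow d$, so $\lambda_s^{(N)}\to\lambda_s$ and $S_s^{(N)}\to S_s$ in norm. By bounded convergence, it suffices to treat $r<\infty$.

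If $\ell\ge r$, then $Q_\ell=S(0)$ almost surely and the inequalities hold. On $\ker C$, both $Q_\ell$ and $S_s$ are the identity. We may therefore assume that
$$C=\operatorname{diag}(c_1,\dots,c_r)\succ0,\qquad m:=r-\ell\ge1.$$
Write $Q=Q_\ell$ and $Y=[y_1,\dots,y_\ell]=C^{1/2}G$, with $G$ standard Gaussian. Changing the sign of a row of $G$ preserves its law, so $\mathbb EQ$ is diagonal.

The range of $Q$ is $C^{-1/2}\ker G^{\mathsf T}$, and $\ker G^{\mathsf T}$ is a uniformly random $m$-dimensional subspace. Hence
$$Q\overset{\rm law}=Z(Z^{\mathsf T}Z)^{-1}Z^{\mathsf T},\qquad Z=C^{-1/2}H, \tag{4}$$
where $H$ is an $r\times m$ standard Gaussian matrix.

### 2.2 A scalar inequality

**Lemma 5.** *Let $\ell\ge2$, $m\ge1$ and $c,b_1,\dots,b_m>0$. Let $U\sim\chi^2_\ell$ and $z_1,\dots,z_m\sim N(0,1)$ be independent. Put*
$$D=cU+\sum_jb_jz_j^2,\quad \omega_j=\mathbb E\frac{b_jz_j^2}{D},\quad\omega=\sum_j\omega_j,\quad\tau=c\omega+\sum_jb_j(1-\omega_j).$$
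*Then $(\ell-1)c\,\omega\le(1-\omega)\tau$.*

*Proof.* Let $h=\mathbb ED^{-1}$, which is finite because $\ell+m\ge3$. We first show that
$$\omega_j\le h\,b_j(1-\omega_j). \tag{5}$$
Let $z_0$ be a further independent standard normal variable. Write $(z_j,z_0)=\varrho(\cos\vartheta,\sin\vartheta)$ and $x=b_j\varrho^2/(D-b_jz_j^2)$. The angle $\vartheta$ is uniform and independent of $x$, and the angular mean of $(1+x\cos^2\vartheta)^{-1}$ is $(1+x)^{-1/2}$. Therefore
$$1-\omega_j=\mathbb E\frac1{1+x\cos^2\vartheta}=\mathbb E(1+x)^{-1/2},$$
$$1+b_jh=1+\mathbb E\frac{b_jz_0^2}{D}=\mathbb E\frac{1+x}{1+x\cos^2\vartheta}=\mathbb E(1+x)^{1/2}.$$
Cauchy–Schwarz gives $(1-\omega_j)(1+b_jh)\ge1$, which is (5).

Next, $D$ is a quadratic form in a standard Gaussian vector $\xi\in\mathbb R^{\ell+m}$ with $|\xi|^2=U+\sum_jz_j^2$. The ratio $|\xi|^2/D$ is independent of $|\xi|$, and $\mathbb E|\xi|^{-2}=1/(\ell+m-2)$. Using (5),
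$$(\ell+m-2)h=\mathbb E\frac{|\xi|^2}{D}=\frac{1-\omega}{c}+\sum_j\frac{\omega_j}{b_j}\le\frac{1-\omega}{c}+h(m-\omega).$$
Thus $1-\omega\ge ch(\ell-2+\omega)$. Summing (5) gives $\sum_jb_j(1-\omega_j)\ge\omega/h$. Consequently,
$$(1-\omega)\tau\ge c\omega(1-\omega)+c\omega(\ell-2+\omega)=(\ell-1)c\omega.\qquad\blacksquare$$

### 2.3 The upper bound

For $\ell=1$ the upper bound is $\mathbb EQ\preceq I$. Let $\ell\ge2$ and put
$$\mu=\frac{\mathbb E\operatorname{tr}(CQ)}{\ell-1}>0.$$
We claim that
$$\mathbb EQ_{ii}\le\frac{\mu}{c_i+\mu}\qquad(1\le i\le r). \tag{6}$$

Fix $i$. Multiply $Y$ on the right by an orthogonal matrix that depends only on the $i$th row of $G$ and aligns that row with the first coordinate axis. This leaves $Q$ unchanged. The columns become
$$\sqrt{c_iU}\,e_i+y_1',\quad y_2',\ \dots,\ y_\ell',$$
where $U\sim\chi^2_\ell$ and the $y_j'\sim N(0,C-c_ie_ie_i^{\mathsf T})$ are all independent.

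Condition on $y_2',\dots,y_\ell'$. Let $\Pi$ be the projection onto $\{e_i,y_2',\dots,y_\ell'\}^\perp$, which has rank $m$. Let $b_1,\dots,b_m$ be the positive eigenvalues of $\Pi C\Pi$. In the corresponding eigenbasis, $\Pi y_1'$ has coordinates $\sqrt{b_j}z_j$, with $z_j$ independent standard normals.

Put $v=\sqrt{c_iU}\,e_i+\Pi y_1'$ and $D=|v|^2$. Then
$$Q=e_ie_i^{\mathsf T}+\Pi-vv^{\mathsf T}/D.$$
Since $\Pi Ce_i=0$, we obtain
$$Q_{ii}=\sum_j\frac{b_jz_j^2}{D},\qquad \operatorname{tr}(CQ)=c_iQ_{ii}+\sum_jb_j\Big(1-\frac{b_jz_j^2}{D}\Big).$$
The conditional expectations of these two quantities are the numbers $\omega$ and $\tau$ of Lemma 5, with $c=c_i$. The lemma gives
$$\omega\le\frac{\tau}{(\ell-1)c_i+\tau}.$$
The right side is concave in $\tau$, and $\mathbb E\tau=(\ell-1)\mu$. Jensen's inequality proves (6).

Multiplying (6) by $c_i$ and summing gives $(\ell-1)\mu\le\mu\,d(\mu)$. Hence $\mu\le\lambda_{\ell-1}$, and (6) yields $\mathbb EQ\preceq S_{\ell-1}$.

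### 2.4 The lower bound

If $m=1$, then $S_{\ell+1}=0$ and there is nothing to prove. Let $m\ge2$. By (4), $I-Q$ has the law of the residual projection for $m$ samples with covariance $C^{-1}$. At the parameter $1/\lambda$, this covariance has ridge operator $I-S(\lambda)$ and effective dimension $r-d(\lambda)$. The latter equals $m-1$ when $\lambda=\lambda_{\ell+1}$. The upper bound just proved gives $\mathbb E(I-Q)\preceq I-S_{\ell+1}$, as required.

### 2.5 Sharpness

Take $K=I$, so that $A=C$. If $g_j^{\mathsf T}$ are the rows of $G$, the Sherman–Morrison formula gives
$$Q_{ii}=\frac1{1+c_iX_i},\qquad X_i=g_i^{\mathsf T}\Big(\sum_{j\ne i}c_jg_jg_j^{\mathsf T}\Big)^{-1}g_i. \tag{7}$$

First let $C=\operatorname{diag}(M,N^{-1}I_N)$. Let $N\to\infty$ and then $M\to\infty$. We get $M\,\mathbb EQ_{11}\to\mathbb E(1/\chi_\ell^2)=1/(\ell-2)$, while $M(S_s)_{11}\to1/(s-1)$ for $s>1$. So a general bound $\mathbb EQ\preceq S_s$ forces $s\le\ell-1$.

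Next let $C=\operatorname{diag}(I_{\ell+1},\epsilon)$ and $i=\ell+2$. Then $X_i$ has the law of a ratio $\chi^2_\ell/\chi^2_2$ of independent variables, so $\epsilon^{-1}\mathbb E(1-Q_{ii})\to\mathbb EX_i=\infty$ as $\epsilon\to0$. For $0<s<\ell+1$, however,
$$\epsilon^{-1}(1-(S_s)_{ii})\le1/\lambda_s\le s/(\ell+1-s).$$
So a general bound $\mathbb EQ\succeq S_s$ forces $s\ge\ell+1$. $\blacksquare$

## 3. Proofs of Corollary 3 and Theorem 4

**Proof of Corollary 3(a).** The operator $K$ is the sum of a positive operator of rank $k$ and $0\oplus(K_{22}-K_{21}K_{11}^{-1}K_{12})$. Hence $C$ is the sum of a positive operator of rank at most $k$ and a positive operator of trace $T$. Weyl's inequality gives $\sum_{i>k}c_i\le T$, and so $d(\lambda)\le k+T/\lambda$. Thus $R_{\ell-1}\preceq R(\lambda)$ for every $\lambda>T/(p-1)$.

We use the ridge regression identity
$$\langle x,S(\lambda)x\rangle=\min_z\big(|x-A^{1/2}K^{1/2}z|^2+\lambda|z|^2\big).$$
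Let $(u_i)$ be an orthonormal eigenbasis of $A$ whose first $k$ vectors form the leading block $U_1$. Take $x=A^{1/2}u_i$. For $i>k$, choose $z=0$. For $i\le k$, choose $z$ to be the $i$th column of $K^{1/2}U_1K_{11}^{-1}$. Summing over $i$ gives
$$\operatorname{tr}R(\lambda)\le\operatorname{tr}\Sigma_2+\|\Sigma_2^{1/2}K_{21}K_{11}^{-1}\|_{\rm HS}^2+\lambda\operatorname{tr}K_{11}^{-1}.$$
Let $\lambda\downarrow T/(p-1)$. $\blacksquare$

**Proof of Corollary 3(b).** With $\rho_i=\rho_i(\lambda)$ and $a>0$, we have
$$\rho_i(a\lambda)-\rho_i=\frac{(a-1)\rho_i(1-\rho_i)}{1+(a-1)\rho_i}. \tag{8}$$
Suppose first that $\varepsilon=1/\nu_\ell$. Put $\lambda=\lambda_\ell$ and $\theta=1-\varepsilon$. Summing (8) with $a=\theta$ and with $a=1/\theta$ gives $d(\theta\lambda)\ge\ell+1$ and $d(\lambda/\theta)\le\ell-1$. Therefore
$$S_{\ell+1}\succeq S(\theta\lambda)\succeq\theta S_\ell,\qquad S_{\ell-1}\preceq S(\lambda/\theta)\preceq\theta^{-1}S_\ell.$$

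Now suppose that $\varepsilon=1/(r_{\rm st}-\ell)$. For $1\le s<r_{\rm st}$, put $\rho_i=\rho_i(\lambda_s)$, $\rho_i'=\rho_i(\lambda_{s-1})$ and $\gamma=1/\lambda_s-1/\lambda_{s-1}$. Then $\rho_i'-\rho_i=\gamma c_i\rho_i\rho_i'$. These differences sum to $1$, so $\gamma\rho_1\rho_1'\operatorname{tr}C\le1$. Also $s\ge\operatorname{tr}C/(c_1+\lambda_s)=r_{\rm st}(1-\rho_1)$. Hence
$$\frac{\rho_i'}{\rho_i}-1=\gamma c_i\rho_i'\le\gamma c_1\rho_1'\le\frac1{r_{\rm st}\rho_1}\le\frac1{r_{\rm st}-s}.$$
Use this with $s=\ell$ and $s=\ell+1$. In both cases, Theorem 1 completes the proof. $\blacksquare$

**Proof of Theorem 4(a).** Here $A=C$ and $\operatorname{tr}R_s=s\lambda_s$, so the upper bound follows from Theorem 1.

For the lower bound, we may assume $\ell+2\le r<\infty$. The remaining cases follow by truncation as in §2.1, or by appending an eigenvalue that tends to zero.

Fix $i\ne j$. We claim that there is a random variable $\Lambda>0$ with
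$$\mathbb EQ_{ii}=\mathbb E\frac{\Lambda}{c_i+\Lambda},\qquad\mathbb EQ_{jj}=\mathbb E\frac{\Lambda}{c_j+\Lambda}. \tag{9}$$
Let $G_0$ consist of rows $i,j$ of $G$, let $C_0=\operatorname{diag}(c_i,c_j)$, and put
$$\Gamma=G_0\Big(\sum_{a\ne i,j}c_ag_ag_a^{\mathsf T}\Big)^{-1}G_0^{\mathsf T}.$$
By the Woodbury identity, the corresponding $2\times2$ block of $Q$ is $(I+C_0^{1/2}\Gamma C_0^{1/2})^{-1}$.

The law of $\Gamma$ is rotation invariant. Given its eigenvalues $s_1,s_2$, its eigenvector angle $\vartheta$ may be taken uniform. For $a=1,2$, put $u_a=\sqrt{1+c_is_a}$ and $v_a=\sqrt{1+c_js_a}$. Let $\alpha=u_1v_2$ and $\beta=u_2v_1$. Inverting the $2\times2$ matrix gives
$$Q_{ii}=\frac{v_2^2\cos^2\vartheta+v_1^2\sin^2\vartheta}{\alpha^2\cos^2\vartheta+\beta^2\sin^2\vartheta}.$$
Its angular mean is
$$\frac{v_2^2/\alpha+v_1^2/\beta}{\alpha+\beta}=\frac{\Lambda}{c_i+\Lambda},\qquad\text{where}\quad \Lambda=\frac{u_1v_1+u_2v_2}{s_1u_2v_2+s_2u_1v_1}.$$
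Since $\Lambda$ is unchanged when $c_i$ and $c_j$ are exchanged, (9) follows.

Put $w_i=\mathbb EQ_{ii}$ and $\rho_i=\rho_i(\lambda_\ell)$. For $c_i\ge c_j$, the function
$$f(x)=\frac{c_jx}{c_i-(c_i-c_j)x}$$
is increasing and convex on $[0,1]$. It maps $t/(c_j+t)$ to $t/(c_i+t)$. By (9) and Jensen's inequality, $w_i\ge f(w_j)$, while $\rho_i=f(\rho_j)$. So $w_j\ge\rho_j$ implies $w_i\ge\rho_i$.

Both $(w_i)$ and $(\rho_i)$ sum to $r-\ell$. With $c_*=\min\{c_j:w_j\ge\rho_j\}$, it follows that
$$\mathbb E\operatorname{tr}\Delta_\ell-\ell\lambda_\ell=\sum_i(c_i-c_*)(w_i-\rho_i)\ge0.\qquad\blacksquare$$

**Proof of Theorem 4(b).** We have $\operatorname{tr}(CQ)=\min_X\|C^{1/2}(I-GX)\|_{\rm HS}^2$, a minimum of linear functions of $(c_i)$. Its expectation is therefore concave and symmetric in $(c_i)$. Replacing $c_{k+1},\dots,c_r$ by their mean can only increase it. (Flat tails are also the extremal case in [EW].) So assume that these eigenvalues all equal $\bar c$.

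By (6), the numbers $\rho_i(\mu)-\mathbb EQ_{ii}$ are nonnegative, and their sum is $\ell-d(\mu)$. Therefore
$$\mu\,d(\mu)-(\ell-1)\mu=\sum_ic_i\big(\rho_i(\mu)-\mathbb EQ_{ii}\big)\ge\bar c\,(\ell-d(\mu)).$$
This rearranges to $d(\mu)-\bar c/(\bar c+\mu)\ge\ell-1$, that is, $\mu\le\lambda^*$.

Finally, let $1\le k\le\ell-2$. Each of the first $k$ terms in the equation for $\lambda^*$ is less than $1$. Hence $\lambda^*<\bar c\,(r-\ell)/(\ell-1-k)$, which is the comparison with (3). $\blacksquare$

## 4. Two random matrix estimates

We use three standard facts. In each, $G$ is a standard Gaussian matrix and $B\succeq0$ is a fixed matrix.

**(G1)** If $G$ has $n$ columns, then
$$\big\|\,\|B^{1/2}G\|^2\big\|_{L^q}\lesssim\operatorname{tr}B+(n+q)\|B\|.$$
This follows from $\mathbb E\|B^{1/2}G\|\le\sqrt{\operatorname{tr}B}+\sqrt{n\|B\|}$ and Gaussian concentration [HMT, Props. 10.1 and 10.3].

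**(G2)** If $G$ is $k\times(k+p)$ with $p\ge4$, then for $t\ge1$ [HMT, Prop. 10.4],
$$\mathbb P\{\|G^\dagger\|\ge t\,e\sqrt{k+p}/(p+1)\}\le t^{-(p+1)}.$$
In particular, if $G$ is $j\times2j$ with $j\ge\max\{4,2q\}$, then $\big\|\,\|G^\dagger\|^2\big\|_{L^q}\lesssim1/j$.

**(G3)** In an eigenbasis of $B$, let $B_2$ be the block that remains after removing the $j$ largest eigenvalues. Split the rows of $G$ correspondingly into $G_1,G_2$. If $G_1$ has full row rank, then
$$\|B-BG(G^{\mathsf T}BG)^\dagger G^{\mathsf T}B\|\le\|B_2\|+\|B_2^{1/2}G_2G_1^\dagger\|^2.$$
This is [HMT, Thm. 9.1] applied to $B^{1/2}$.

**Lemma 6.** *Let $W=\sum_{i=1}^Nz_iz_i^{\mathsf T}$, with independent $z_i\sim N(0,a_iI_m)$ and $a_i>0$. Put*
$$d_W(\tau)=\sum_i\frac{a_i\tau}{1+a_i\tau}.$$
*Let $q\ge1$ be an integer, with $\sigma_1=1$ and $\sigma_q=8q+1$ for $q\ge2$. If $d_W(\tau)\ge m+\sigma_q+x$ for some $\tau>0$ and $x\ge0$, then*
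$$\|\operatorname{tr}W^{-1}\|_{L^q}\le2\tau,\qquad\big\|\,\|W^{-1}\|\,\big\|_{L^q}\lesssim\frac{\tau}{q+x}.$$

*Proof.* Write $t=\operatorname{tr}W^{-1}$.

*Step 1: if $d_W(\tau)\ge m+1$, then $\mathbb Et\le\tau$.*

Apply Theorem 1 to $m$ samples with covariance $\operatorname{diag}(a_1,\dots,a_N,\epsilon)$. For this covariance, $\lambda_{m+1}\ge1/\tau$. Let $X=g^{\mathsf T}W^{-1}g$, with $g$ an independent standard Gaussian vector. By (7), the lower bound for the last diagonal entry gives
$$\mathbb E\frac{\epsilon X}{1+\epsilon X}\le\frac{\epsilon}{\epsilon+\lambda_{m+1}}\le\epsilon\tau.$$
Divide by $\epsilon$ and let $\epsilon\downarrow0$. Monotone convergence gives $\mathbb Et=\mathbb EX\le\tau$.

*Step 2: if $q\ge2$ and $d_W(\tau)\ge m+1+4q$, then $\|t\|_{L^q}\le2\tau$.*

Since $N>m+1+4q$, (G2) shows that $\mathbb Et^q<\infty$. Put
$$\pi_i=z_i^{\mathsf T}W^{-1}z_i,\qquad\eta_i=\frac{a_i}{1+a_it}\le\frac1t.$$
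Direct differentiation gives
$$\nabla_{z_i}t=-2W^{-2}z_i,\qquad\operatorname{div}_{z_i}(W^{-1}z_i)=t-t\pi_i-z_i^{\mathsf T}W^{-2}z_i.$$
Let $f\ge0$ be $C^1$ with compact support in $(0,\infty)$. The vector field $F=f(t)(1+a_it)^{-1}W^{-1}z_i$, extended by zero where $W$ is singular, is $C^1$ and bounded with bounded derivative. Gaussian integration by parts, $\mathbb E\langle z_i,F\rangle=a_i\mathbb E\operatorname{div}_{z_i}F$, gives after rearrangement
$$\mathbb E\big[f(t)(\eta_it-\pi_i)\big]=\mathbb E\big[f(t)\eta_i\,z_i^{\mathsf T}W^{-2}z_i+2\big(f'(t)\eta_i-f(t)\eta_i^2\big)z_i^{\mathsf T}W^{-3}z_i\big].$$
Now
$$\sum_i\pi_i=m,\qquad\sum_iz_i^{\mathsf T}W^{-2}z_i=t,\qquad\sum_iz_i^{\mathsf T}W^{-3}z_i=\operatorname{tr}W^{-2}\le t^2.$$
Summing over $i$ therefore yields
$$\mathbb E\big[f(t)(d_W(t)-m-1)\big]\le2\,\mathbb E\big[t\,(f'(t))_+\big].$$
Put $u=(t-\tau)_+$ and take $f(t)=u^q\chi(t/b)$. Here $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $(f')_+\le qu^{q-1}$, and $d_W(t)-m-1\ge4q$ on the support of $f$. Letting $b\to\infty$ gives
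$$2\,\mathbb Eu^q\le\mathbb E[tu^{q-1}]=\mathbb Eu^q+\tau\,\mathbb Eu^{q-1}.$$
By Hölder's inequality, $\|u\|_{L^q}\le\tau$, which completes Step 2.

*Step 3: the operator norm.*

If $q=1$ and $x<8$, use $\|W^{-1}\|\le t$. Otherwise put
$$j=\lfloor x/2\rfloor\ \text{ if } q=1,\qquad j=2q+\lfloor x/2\rfloor\ \text{ if }q\ge2.$$
Then $j\ge\max\{4,2q\}$ and $j\gtrsim q+x$.

Extend each $z_i$ by $2j$ independent $N(0,a_i)$ coordinates. Let $\widetilde W$ be the resulting matrix of order $m+2j$, and put $B=\widetilde W^{-1}$. By the choice of $j$, Step 1 or Step 2 applies to $\widetilde W$, so $\|\operatorname{tr}B\|_{L^q}\le2\tau$.

Let $E$ consist of the last $2j$ columns of the identity. Block inversion gives
$$W^{-1}\oplus0=B-BE(E^{\mathsf T}BE)^{-1}E^{\mathsf T}B.$$
The right side depends on $E$ only through its range, and the law of $B$ is orthogonally invariant. So the law of its norm is unchanged if $E$ is replaced by a standard Gaussian matrix independent of $B$.

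Condition on $B$ and apply (G3), (G1) and (G2). Since $G_1,G_2$ are independent and $\|B_2\|\le\operatorname{tr}B/j$, the conditional $L^q$ norm is $\lesssim\operatorname{tr}B/j$. Taking the $L^q$ norm over $B$ finishes the proof. $\blacksquare$

We will use the following standard properties of $\mathcal N$. It is monotone on positive operators. The sequence $\varphi(n)$ is nonincreasing, and $n\varphi(n)$ is nondecreasing. Finally, if $X\succeq0$ has rank at most $n$, then
$$\varphi(n)\operatorname{tr}X\le\mathcal N(X)\le n\varphi(n)\|X\|. \tag{10}$$

**Lemma 7.** *Let $B\succeq0$ have finite rank, and let $\gamma_1,\dots,\gamma_m$ be independent $N(0,B)$ vectors. Let $x_1,\dots,x_m\ge0$, let $n\ge q\ge1$ be integers, and put $M=\max\{n\max_jx_j,\ \sum_jx_j\}$. Then*
$$\Big\|\mathcal N\Big(\sum_jx_j\gamma_j\gamma_j^*\Big)\Big\|_{L^q}\lesssim M\big(\mathcal N(B)+\varphi(n)\operatorname{tr}B\big).$$

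*Proof.* Assume $M>0$. The vector $nx/M$ lies in $\{w\in[0,1]^m:\sum w_j\le n\}$. This polytope is the convex hull of the $0/1$ vectors with at most $n$ ones. By convexity and monotonicity, the left side is at most
$$(M/n)\,\|\mathcal N(G^{\mathsf T}BG)\|_{L^q},$$
where $G$ is standard Gaussian with $n$ columns, written in an eigenbasis of $B$.

Split $B=B_1\oplus B_2$, with $B_1$ containing the $n$ largest eigenvalues (or all of them, if there are fewer). Split $G$ accordingly. By (10),
$$\mathcal N(G^{\mathsf T}BG)\le\|G_1\|^2\mathcal N(B)+n\varphi(n)\|B_2^{1/2}G_2\|^2.$$
The matrix $G_1$ has at most $n$ rows, and $\|B_2\|\le\operatorname{tr}B/n$. By (G1), the $L^q$ norms of $\|G_1\|^2$ and $\|B_2^{1/2}G_2\|^2$ are $\lesssim n$ and $\lesssim\operatorname{tr}B$ respectively. $\blacksquare$

## 5. Proof of Theorem 2

### 5.1 The lower bound

Theorem 1 and Jensen's inequality give
$$\mathbb E\,\mathcal N(\Delta_\ell)\ge\mathcal N(R_{\ell+1}). \tag{11}$$
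If $\ell+1\ge r$, then $V_{\ell+1}=0$ and we are done. Otherwise put $\lambda=\lambda_{\ell+1}$ and $n=\lceil\nu(\lambda)\rceil\ge1$. By (8),
$$\tfrac12S(\lambda)(I-S(\lambda))\preceq S(\lambda)-S(\lambda/2)\preceq S(\lambda)(I-S(\lambda)).$$
The right inequality gives $d(\lambda/2)\le\ell+1+n$, so $R_{\ell+1+n}\preceq R(\lambda/2)$. The left one gives $R(\lambda)-R(\lambda/2)\succeq\frac12V(\lambda)$.

The operator $X=\Delta_\ell-\Delta_{\ell+n+2}$ has rank at most $n+2$ and satisfies $0\preceq X\preceq\Delta_\ell$. By Theorem 1,
$$\mathbb EX\succeq R_{\ell+1}-R_{\ell+n+1}\succeq\tfrac12V_{\ell+1}.$$
Using (10) and $\varphi(n+2)\ge\varphi(n)/3$, we obtain
$$\mathbb E\,\mathcal N(\Delta_\ell)\ge\tfrac16\varphi(n)\operatorname{tr}V_{\ell+1}.$$
Together with (11), this gives $\Psi_{\ell+1}\le7\,\mathbb E\,\mathcal N(\Delta_\ell)$.

### 5.2 The upper bounds

Put $\sigma=1$ if $q=1$, and $\sigma=9q$ if $q\ge2$. We must show that $\|\mathcal N(\Delta_\ell)\|_{L^q}\lesssim\Psi_{\ell-\sigma}$. The tail bound then follows from Markov's inequality.

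If $\ell=\sigma$ or $\ell\ge r$, then $\Delta_\ell\preceq R_{\ell-\sigma}$ almost surely. So it suffices to prove, for $\ell<r$ and $0<\lambda<\infty$, that
$$d(\lambda)\le\ell-\sigma\quad\Longrightarrow\quad\|\mathcal N(\Delta_\ell)\|_{L^q}\lesssim\Psi(\lambda). \tag{12}$$

We may assume $r<\infty$. Indeed, the truncation of §2.1 preserves the hypothesis of (12). Under it, $\Delta_\ell$, $R(\lambda)$ and $V(\lambda)$ converge in trace norm and are dominated by $A$. Moreover $\nu^{(N)}(\lambda)\uparrow\nu(\lambda)$, so their ceilings eventually agree.

Write $m=r-\ell$, and let $\rho_i,R,V,\nu$ denote the values at $\lambda$. The hypothesis says that $\sum_i\rho_i\ge m+\sigma$.

**Splitting the coordinates.** The sequence $\rho_i$ is nondecreasing. Let $J=\{i:\rho_i\le1/5\}=\{1,\dots,h\}$, and partition it into
$$I_0=\{h\},\qquad I_1=\{h-1,h-3,\dots\},\qquad I_2=\{h-2,h-4,\dots\}.$$
All three sets are taken empty if $J$ is empty, and empty sets are ignored below. For $a=0,1,2$, let $\Pi_a$ project onto $\operatorname{span}\{e_i:i\in I_a\}$, and put $\Pi_3=I-\Pi_0-\Pi_1-\Pi_2$.

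By Cauchy–Schwarz, $Q_\ell\preceq4\sum_{a=0}^3\Pi_aQ_\ell\Pi_a$. It therefore suffices to bound each of the operators
$$X_a=A^{1/2}\Pi_aQ_\ell\Pi_aA^{1/2}.$$
Since $\Pi_3\preceq5S(\lambda)$, we have $X_3\preceq5R$.

If $q=1$, we treat $X_0$ directly. It is a nonnegative random multiple of a fixed operator, and Theorem 1 gives $\mathbb E(Q_\ell)_{hh}\le\rho_h$. Hence $\mathbb E\,\mathcal N(X_0)=\mathcal N(\mathbb EX_0)\le\mathcal N(R)$.

It remains to treat $a=1,2$, and also $a=0$ when $q\ge2$.

**Decoupling.** Use the representation (4) on the range of $C$. Let $z_i\sim N(0,c_i^{-1}I_m)$ be the rows of $Z$, and put
$$W_a=\sum_{i\notin I_a}z_iz_i^{\mathsf T}\preceq Z^{\mathsf T}Z.$$
We check the hypothesis of Lemma 6 with $\tau=6\lambda$. Let $\rho_i'=\rho_i(6\lambda)=6\rho_i/(1+5\rho_i)$, so that $d_{W_a}(6\lambda)=\sum_{i\notin I_a}\rho_i'$. We have
$$\rho_i'\ge\rho_i+\tfrac12\rho_i(1-\rho_i)\quad\text{for all }i,\qquad \tfrac12\rho_i'\ge\rho_i+\tfrac12\rho_i(1-\rho_i)\quad\text{for }i\in J.$$
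The first inequality follows from (8). The second holds because $\rho_i'\ge3\rho_i$ on $J$.

For $a=1,2$, the map $i\mapsto i+1$ injects $I_a$ into $J\setminus I_a$. Since $\rho_i'$ is nondecreasing, $\sum_{J\setminus I_a}\rho_i'\ge\frac12\sum_J\rho_i'$. Therefore
$$d_{W_a}(6\lambda)\ge\sum_i\rho_i+\nu/2\ge m+\sigma+\nu/2.$$
For $a=0$ only one term is omitted, so $d_{W_0}(6\lambda)\ge m+\sigma-1+\nu/2$. This suffices when $q\ge2$, because then $\sigma-1\ge8q+1$.

In all remaining cases, Lemma 6 thus applies with $x=\nu/2$. Put $n=q+\lceil\nu\rceil$. The lemma gives
$$\|M_a\|_{L^q}\lesssim\lambda,\qquad\text{where}\quad M_a=\max\{n\|W_a^{-1}\|,\ \operatorname{tr}W_a^{-1}\}. \tag{13}$$

**Conclusion.** Since $(Z^{\mathsf T}Z)^{-1}\preceq W_a^{-1}$,
$$X_a\preceq(A^{1/2}\Pi_aZ)\,W_a^{-1}\,(A^{1/2}\Pi_aZ)^*.$$
The columns of $A^{1/2}\Pi_aZ$ are independent of each other and of $W_a$. They are centred Gaussian with covariance
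$$B_a=A^{1/2}\Big(\sum_{i\in I_a}c_i^{-1}e_ie_i^*\Big)A^{1/2}.$$
For $i\in J$ we have $\lambda/c_i=\rho_i/(1-\rho_i)\le2\rho_i(1-\rho_i)$. Hence $\lambda B_a\preceq2V\preceq2R$.

Condition on $W_a$ and diagonalize it. By rotation invariance, Lemma 7 applies with the eigenvalues of $W_a^{-1}$ as weights. Together with (13) and $\varphi(n)\le\varphi(\nu)$, this gives
$$\|\mathcal N(X_a)\|_{L^q}\lesssim\lambda\big(\mathcal N(B_a)+\varphi(n)\operatorname{tr}B_a\big)\lesssim\mathcal N(R)+\varphi(\nu)\operatorname{tr}V=\Psi(\lambda).$$
This proves (12) and completes the proof of Theorem 2. $\blacksquare$
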